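\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cM}{\mathcal M}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}

\title[Operator $\theta$-H\"older functions via Cayley transforms]
{Operator $\theta$-H\"older functions via Cayley transforms:
a short proof for $\|\cdot\|_p$, $0<p\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A55, 46L51, 47A60, 47B10}

\begin{document}

\begin{abstract}
Let $0<\theta<1$ and $0<p\le\infty$. Huang, Sukochev and Zanin proved that,
for $d$ large enough in terms of $p$, every $f$ in Sobolev's class
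$S_{d,\theta}$ satisfies
$$\|f(X)-f(Y)\|_p\le C_{p,\theta}\|f\|_{S_{d,\theta}}
\big\||X-Y|^\theta\big\|_p$$
for all self-adjoint $\tau$-measurable operators $X,Y$ affiliated with a
semifinite von Neumann algebra. We give a short proof based on the resolvent
identity, the telescoping formula for $U^m-V^m$ and a geometric series. It
covers all $p$, yields the submajorization form of the estimate directly, and
requires fewer derivatives of $f$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\theta<1$. Given a von Neumann algebra $\cM$ with a faithful normal
semifinite trace $\tau$, write $S(\cM,\tau)$ for the $*$-algebra of
$\tau$-measurable operators, $S(\cM,\tau)_h$ for its self-adjoint part, and
$\|\cdot\|_p$ for the quasi-norm of $L_p(\cM,\tau)$, extended by $+\infty$
outside that space. A function $f:\bR\to\bC$ is \emph{operator
$\theta$-H\"older with respect to $\|\cdot\|_p$} if
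\begin{equation}\label{eq:def}
\|f(X)-f(Y)\|_p\le C\big\||X-Y|^\theta\big\|_p,\qquad X,Y\in S(\cM,\tau)_h,
\end{equation}
with $C$ independent of $(\cM,\tau)$, $X$ and $Y$. We are concerned with the
following question.

\begin{question}\label{q}
Can \eqref{eq:def} be proved for functions such as $x\mapsto|x|^\theta$ by a
single elementary argument, valid for all $0<p\le\infty$?
\end{question}

For positive operators, $f(x)=x^\theta$ and $p\ge1$, inequality \eqref{eq:def}
goes back to Powers and St{\o}rmer \cite{PS} (for $\theta=\frac12$, $p=2$) and
to Birman, Koplienko and Solomjak \cite{BKS}. Ando \cite{Ando} and Dodds and
Dodds \cite{DD} gave versions for operator monotone functions and semifinite
algebras. In $B(\mathcal H)$, Aleksandrov and Peller \cite{AP1,AP2} proved
\eqref{eq:def} for every $\theta$-H\"older function when
$\frac1\theta<p\le\infty$; see also \cite{NF} for $p=\infty$.

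Smaller values of $p$ call for more smoothness. Sobolev \cite{Sobolev}
introduced the class
$$S_{d,\theta}=\Big\{f\in C(\bR)\cap C^d(\bR\setminus\{0\}):\
\|f\|_{S_{d,\theta}}:=\max_{0\le j\le d}\,\sup_{x\ne0}
|x|^{j-\theta}|f^{(j)}(x)|<\infty\Big\}.$$
For its compactly supported members he obtained estimates in quasi-normed
ideals, with an exponent $\sigma<\theta$ in place of $\theta$. Ricard
\cite{Ricard} proved \eqref{eq:def} for $|x|^\theta$ and
$\operatorname{sgn}(x)|x|^\theta$ and all $p>0$. Huang, Sukochev and Zanin
\cite[Theorem 1.2]{HSZ} then proved it for all $f\in S_{d,\theta}$, where $d$
is the least integer greater than $\max\{1,\frac1p\}+2$; see also the survey
\cite{HS}. McDonald and Sukochev \cite{MS} used wavelets to obtain related
estimates for Besov classes, which for $|x|^\theta$ are of weak type.

We answer Question \ref{q} by reproving the theorem of Huang, Sukochev and
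Zanin, together with their submajorization inequality. The statement below
assumes one derivative fewer than theirs, and so contains it.

\begin{theorem}\label{th:main}
Let $0<\theta<1$, $0<p\le\infty$ and $q=\min\{p,1\}$, and let $d=d(p)$ be the
least integer greater than $\frac1q+1$. There is a constant $C_{p,\theta}$
such that, for every $(\cM,\tau)$, every $f\in S_{d,\theta}$ and all
$X,Y\in S(\cM,\tau)_h$,
\begin{equation}\label{eq:main}
\|f(X)-f(Y)\|_p\le C_{p,\theta}\|f\|_{S_{d,\theta}}\big\||X-Y|^\theta\big\|_p .
\end{equation}
If $p<\infty$, then moreover
\begin{equation}\label{eq:subm}
\mu(f(X)-f(Y))^p\prec\prec
C_{p,\theta}^p\|f\|_{S_{d,\theta}}^p\,\mu(X-Y)^{\theta p}.
\end{equation}
In particular, every $f\in S_{\infty,\theta}:=\bigcap_dS_{d,\theta}$ is
operator $\theta$-H\"older with respect to $\|\cdot\|_p$ for all
$0<p\le\infty$.
\end{theorem}

The singular value function $\mu$ and the relation $\prec\prec$ are recalled
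in Section \ref{s:prel}.

The proof in \cite{HSZ} estimates double operator integrals over several
regions of the plane, and handles the kernels of $X$ and $Y$ by the
Araki--Lieb--Thirring inequality. It first treats perturbations by a multiple
of a projection, and reaches general perturbations and non-separable Hilbert
spaces by approximation. For $p>1$ it also uses the operator norm theorem of
Aleksandrov and Peller and an interpolation argument.

None of these steps is needed here. We write the part of $f$ living on
$|x|\approx2^k$ as $2^{k\theta}$ times a $C^d$ function of the Cayley
transform of $2^{-k}x$. The Cayley transforms $U_k,V_k$ of $2^{-k}X,2^{-k}Y$
satisfy
$$\mu(s;U_k-V_k)\le2\min\{1,2^{-k}\mu(s;X-Y)\}.$$
Since this holds for each $s$, we may sum over $k$ before integrating in $s$.
With the weights $2^{k\theta}$ the sum is geometric, and it produces the exact
exponent $\theta$.

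Several ingredients come from earlier work. For Schatten classes, Lemma
\ref{l:circle} is an easy case of a theorem of Peller
\cite[Theorem 1]{Peller}. Our direct proof of it is a form of the classical
device of expanding a divided difference in a Fourier series in one variable,
also used in \cite{Ricard,HSZ}. McDonald and Sukochev \cite{MS} note that the
Cayley transform carries Peller's Lipschitz estimate to the line, and they use
Rotfel'd's inequality to obtain submajorization. Playing a Lipschitz bound
against a uniform bound at each dyadic scale is a central idea of
\cite{AP1,AP2,Ricard,HSZ}, and the scalar sum \eqref{eq:geom} occurs in
\cite[Proposition 5.5]{HSZ}. What we add is the use of a separate Cayley
transform at each scale, combined with the pointwise bound above.

Theorem \ref{th:main} is proved in Sections \ref{s:unit} and \ref{s:main}.
Section \ref{s:appl}, which the proof does not use, treats symmetric spaces
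and quasi-commutators. It also lowers $d$ by one more, to a value that is
optimal when $p<1$ and $\frac1p\notin\bZ$.

\section{Preliminaries}\label{s:prel}

\subsection{Singular values of $\tau$-measurable operators}
For $T\in S(\cM,\tau)$ and $s>0$, set
$$\mu(s;T)=\inf\{\|TP\|_\infty:\ P\in\cM\text{ a projection},\
\tau(1-P)\le s\}.$$
A sequence $T_n$ converges to $T$ \emph{in measure} if $\mu(s;T_n-T)\to0$ for
every $s>0$. Norm convergence implies convergence in measure. We use the
following standard facts from \cite[Lemma 2.5, Corollary 2.8 and Lemma
3.4]{FK}. The function $\mu(T)$ is non-increasing, and
$\|T\|_p=\|\mu(T)\|_{L_p(0,\infty)}$ for $0<p\le\infty$. For $r>0$ and
$A,B\in\cM$,
\begin{equation}\label{eq:mu}
\mu(T^*)=\mu(T),\qquad \mu(|T|^r)=\mu(T)^r,\qquad
\mu(ATB)\le\|A\|_\infty\|B\|_\infty\,\mu(T).
\end{equation}
If $T_n\to T$ in measure, then $\mu(T)\le\liminf_n\mu(T_n)$.

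\subsection{Submajorization}
For non-increasing functions $a,b\ge0$ on $(0,\infty)$, we write
$a\prec\prec b$ if $\int_0^ta\le\int_0^tb$ for all $t>0$. By the
Hardy--Littlewood--P\'olya inequality,
\begin{equation}\label{eq:HLP}
a\prec\prec b\quad\Longrightarrow\quad a^p\prec\prec b^p,\qquad 1\le p<\infty.
\end{equation}
For fixed $0<q\le1$ and $0<t\le\infty$, put
$$N_t(T)=\int_0^t\mu(s;T)^q\,ds\in[0,\infty].$$
Rotfel'd's inequality states that $N_t(S+T)\le N_t(S)+N_t(T)$ for all
$S,T\in S(\cM,\tau)$; see \cite[Theorem 4.7]{FK} and also \cite{DS}. (For
\eqref{eq:main} alone, its two most familiar cases suffice: $t=\infty$, which
is the $q$-triangle inequality in $L_q$, and $q=1$, which is Ky Fan's
inequality.) By the lower semicontinuity of $\mu$ and Fatou's lemma,
\begin{equation}\label{eq:sum}
N_t\Big(\sum_jT_j\Big)\le\sum_jN_t(T_j)
\end{equation}
whenever the series on the left converges in measure.

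\section{Unitary operators and the Cayley transform}\label{s:unit}

In this section and the next, $0<q\le1$ and $d$ is the least integer greater
than $\frac1q+1$. In particular, $d\ge3$. For a function $g$ on the unit
circle $\bT$, we write $g^{(d)}$ for the $d$-th derivative of
$\alpha\mapsto g(e^{i\alpha})$.

\begin{lemma}\label{l:circle}
There is a constant $K_q$ such that, for all $g\in C^d(\bT)$, all unitaries
$U,V\in\cM$ and all $0<t\le\infty$,
$$N_t(g(U)-g(V))\le K_q\|g^{(d)}\|_\infty^q\,N_t(U-V).$$
\end{lemma}

\begin{proof}
Write $g(z)=\sum_{m\in\bZ}c_mz^m$. Integration by parts gives
$|c_m|\le|m|^{-d}\|g^{(d)}\|_\infty$ for $m\ne0$. Hence
$\sum_m|mc_m|<\infty$, and the functions $b_n(z)=\sum_{m\ge n}c_mz^{m-n}$ on
$\bT$ satisfy
\begin{equation}\label{eq:tail}
\|b_n\|_\infty\le2n^{1-d}\|g^{(d)}\|_\infty,\qquad n\ge1.
\end{equation}
Using $U^m-V^m=\sum_{n=1}^mU^{n-1}(U-V)V^{m-n}$ and rearranging an absolutely
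convergent double series, we get
$$\sum_{m\ge1}c_m(U^m-V^m)=\sum_{n\ge1}U^{n-1}(U-V)\,b_n(V).$$
By \eqref{eq:sum} and \eqref{eq:mu}, the value of $N_t$ on this operator is at
most $\sum_{n\ge1}\|b_n\|_\infty^q\,N_t(U-V)$. The terms with $m\le-1$ are
estimated in the same way, with $g(\bar z),U^*,V^*$ in place of $g(z),U,V$.
Thus we may take $K_q=2\sum_{n\ge1}(2n^{1-d})^q$, which is finite because
$(d-1)q>1$.
\end{proof}

We use the Cayley transform in the form
$$u(x)=\frac{1+ix}{1-ix}=\frac2{1-ix}-1.$$
It maps $\bR$ bijectively onto $\bT\setminus\{-1\}$, and
$u(\tan\frac\alpha2)=e^{i\alpha}$ for $|\alpha|<\pi$.

\begin{lemma}\label{l:cayley}
For $A,B\in S(\cM,\tau)_h$ and $s>0$,
$$\mu(s;u(A)-u(B))\le2\min\{1,\mu(s;A-B)\}.$$
\end{lemma}

\begin{proof}
The operators $u(A),u(B)\in\cM$ are unitary, so $\|u(A)-u(B)\|_\infty\le2$.
In the algebra $S(\cM,\tau)$ we have the resolvent identity
$$u(A)-u(B)=2i\,(1-iA)^{-1}(A-B)(1-iB)^{-1}.$$
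Both resolvents are contractions in $\cM$, so \eqref{eq:mu} gives the other
bound.
\end{proof}

\section{Operator $\theta$-H\"older estimates with respect to $\|\cdot\|_p$,
$0<p\le\infty$}\label{s:main}

We first move each dyadic piece of $f$ to the circle.

\begin{lemma}\label{l:dyadic}
Let $\|f\|_{S_{d,\theta}}\le1$. There are functions $g_k\in C^d(\bT)$,
$k\in\bZ$, with $\|g_k^{(d)}\|_\infty\le M_d$, where $M_d$ depends only on
$d$, such that for every $X\in S(\cM,\tau)_h$,
$$f(X)=\lim_{n\to\infty}\sum_{|k|\le n}2^{k\theta}g_k\big(u(2^{-k}X)\big)
\quad\text{in measure}.$$
\end{lemma}

\begin{proof}
Fix a smooth $\psi:\bR\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside
$[-2,2]$. Then $\varphi(x)=\psi(x)-\psi(2x)$ is supported in
$\{\frac12\le|x|\le2\}$. The functions $F_k(x)=2^{-k\theta}f(2^kx)$ satisfy
$\|F_k\|_{S_{d,\theta}}=\|f\|_{S_{d,\theta}}\le1$, so on this set their
derivatives of orders $0,\dots,d$ are bounded by $2^d$. Define
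$$g_k(e^{i\alpha})=(F_k\varphi)\big(\tan\tfrac\alpha2\big),\quad
|\alpha|<\pi,\qquad g_k(-1)=0.$$
These functions vanish unless $\frac12\le|\tan\frac\alpha2|\le2$. The product
and chain rules therefore give $g_k\in C^d(\bT)$ and
$\|g_k^{(d)}\|_\infty\le M_d$.

Since $2^{k\theta}g_k(u(2^{-k}x))=f(x)\varphi(2^{-k}x)$, we have
$$f_n(x):=\sum_{|k|\le n}2^{k\theta}g_k\big(u(2^{-k}x)\big)
=f(x)\big(\psi(2^{-n}x)-\psi(2^{n+1}x)\big).$$
As $|f(x)|\le|x|^\theta$, it follows that $|f-f_n|\le2^{-n\theta}$ on
$[-2^n,2^n]$. So $P_n=\chi_{[-2^n,2^n]}(X)$ satisfies
$\|(f(X)-f_n(X))P_n\|_\infty\le2^{-n\theta}$, while $\tau(1-P_n)\to0$ because
$X$ is $\tau$-measurable. Hence $f_n(X)\to f(X)$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\|f\|_{S_{d,\theta}}=1$. For $a\ge0$, summing separately
the geometric series over $2^k\le a$ and over $2^k>a$ gives
\begin{equation}\label{eq:geom}
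\sum_{k\in\bZ}2^{k\theta q}\min\{1,2^{-k}a\}^q\le\gamma\,a^{\theta q},
\qquad\gamma=\frac1{1-2^{-\theta q}}+\frac1{1-2^{-(1-\theta)q}}.
\end{equation}
Put $U_k=u(2^{-k}X)$ and $V_k=u(2^{-k}Y)$. We apply, in turn, Lemma
\ref{l:dyadic} with \eqref{eq:sum}, Lemma \ref{l:circle}, Lemma
\ref{l:cayley} with Tonelli's theorem, and \eqref{eq:geom}. For every
$0<t\le\infty$,
\begin{align*}
N_t(f(X)-f(Y))
&\le\sum_{k\in\bZ}2^{k\theta q}\,N_t\big(g_k(U_k)-g_k(V_k)\big)\\
&\le K_qM_d^q\sum_{k\in\bZ}2^{k\theta q}\,N_t(U_k-V_k)\\
&\le K_q(2M_d)^q\int_0^t\sum_{k\in\bZ}2^{k\theta q}
   \min\{1,2^{-k}\mu(s;X-Y)\}^q\,ds\\
&\le C^q\int_0^t\mu(s;X-Y)^{\theta q}\,ds,
\end{align*}
where $C=2M_d(\gamma K_q)^{1/q}$ depends only on $q$ and $\theta$.

If $p\le1$, then $q=p$. The last inequality is \eqref{eq:subm}, and for
$t=\infty$ it is \eqref{eq:main}.

If $p>1$, then $q=1$, and we have shown that
$\mu(f(X)-f(Y))\prec\prec C\mu(X-Y)^\theta$. For $p<\infty$, \eqref{eq:HLP}
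gives \eqref{eq:subm}, and hence \eqref{eq:main}. For $p=\infty$, we obtain
\eqref{eq:main} on dividing by $t$ and letting $t\downarrow0$.
\end{proof}

\section{Applications and complements}\label{s:appl}

\subsection{Powers of symmetric spaces and quasi-commutators}
A Banach function space $E$ on $(0,\infty)$ is \emph{fully symmetric} if
$b\in E$ and $\mu(a)\prec\prec\mu(b)$ imply that $a\in E$ and
$\|a\|_E\le\|b\|_E$. For $0<p<\infty$, put
$\|T\|_{E^{(p)}}=\|\mu(T)^p\|_E^{1/p}$, with the value $+\infty$ if
$\mu(T)^p\notin E$. The same proof recovers
\cite[Corollaries 1.3 and 7.2]{HSZ}.

\begin{corollary}\label{cor}
Let $E$ be fully symmetric, $0<p<\infty$ and $f\in S_{d,\theta}$ with
$d=d(p)$. For $X,Y\in S(\cM,\tau)_h$ and $R\in\cM$,
$$\|f(X)R-Rf(Y)\|_{E^{(p)}}\le C_{p,\theta}\|f\|_{S_{d,\theta}}
\|R\|_\infty^{1-\theta}\big\||XR-RY|^\theta\big\|_{E^{(p)}}.$$
\end{corollary}

\begin{proof}
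By homogeneity, assume that $\|R\|_\infty=1$. We have the identities
\begin{align*}
U^mR-RV^m&=\sum_{n=1}^mU^{n-1}(UR-RV)V^{m-n},\\
U^*R-RV^*&=-U^*(UR-RV)V^*,\\
u(A)R-Ru(B)&=2i\,(1-iA)^{-1}(AR-RB)(1-iB)^{-1}.
\end{align*}
With these, the proofs of Lemmas \ref{l:circle} and \ref{l:cayley}, and then
of \eqref{eq:subm}, remain valid when every difference $S-T$ is replaced by
$SR-RT$. The resulting submajorization gives the claim, since $E$ is fully
symmetric.
\end{proof}

\subsection{The number of derivatives}
The bound \eqref{eq:tail} ignores cancellation. The classical estimate for the
tail of a Fourier series saves one more derivative.

\begin{proposition}\label{p:better}
Theorem \ref{th:main} and Corollary \ref{cor} remain true when $d$ is the
least integer greater than $\frac1q=\max\{1,\frac1p\}$.
\end{proposition}

\begin{proof}
The size of $d$ mattered only in Lemma \ref{l:circle}, where we needed
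$\sum|mc_m|<\infty$ and a bound for $\sum\|b_n\|_\infty^q$. Now $d\ge2$, so
the first series converges by the Bessel and Cauchy--Schwarz inequalities. For
the second, put $D_n(\beta)=\sum_{m\ge n}m^{-d}e^{im\beta}$. Then
$$e^{in\alpha}b_n(e^{i\alpha})
=\frac{i^{-d}}{2\pi}\int_{-\pi}^\pi g^{(d)}(\alpha-\beta)D_n(\beta)\,d\beta.$$
We have $|D_n|\le2n^{1-d}$, and summation by parts gives
$|(1-e^{i\beta})D_n(\beta)|\le2n^{-d}$. Hence
$|D_n(\beta)|\le\pi n^{-d}\min\{n,|\beta|^{-1}\}$ for $|\beta|\le\pi$, and so
$$\|b_n\|_\infty\le n^{-d}\big(1+\log(\pi n)\big)\|g^{(d)}\|_\infty.$$
The $q$-th powers of these bounds are summable because $dq>1$.
\end{proof}

\begin{proposition}\label{p:lower}
If $d<\frac1p$, then \eqref{eq:main} fails for every choice of the constant,
even for matrices.
\end{proposition}

\begin{proof}
For $1\le j\le n$, let $y_j=1+\frac{j-1}n$ and $x_j=y_j+\frac1{2n}$. Expand in
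partial fractions:
$$\prod_{j=1}^n\frac{z-x_j}{z-y_j}=1-\sum_{j=1}^n\frac{w_j}{z-y_j},\qquad
w_j=(x_j-y_j)\prod_{l\ne j}\frac{y_j-x_l}{y_j-y_l}>0.$$
Comparing the two sides as $z\to\infty$ gives $\sum_jw_j=\frac12$. Let
$Y=\operatorname{diag}(y_j)$, $\xi=(\sqrt{w_j})_j$ and $X=Y+\xi\xi^*$. Then
$$\det(z-X)=\det(z-Y)\Big(1-\sum_j\frac{w_j}{z-y_j}\Big)=\prod_j(z-x_j),$$
so the eigenvalues of $X$ are the $x_j$.

Fix $\eta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. The functions
$h_n(x)=n^{-d}\eta(x)\cos(2\pi nx)$ form a bounded sequence in
$S_{d,\theta}$, and $h_n(Y)=-h_n(X)=n^{-d}I$. Thus
$\|h_n(X)-h_n(Y)\|_p=2n^{1/p-d}\to\infty$, whereas
$\big\||X-Y|^\theta\big\|_p=2^{-\theta}$.
\end{proof}

Consequently, when $p<1$ and $\frac1p\notin\bZ$, the least $d$ for which
\eqref{eq:main} holds is $\lfloor\frac1p\rfloor+1$. We make no claim of
optimality for other values of $p$.

\end{document}
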